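\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gf}{\mathsf{k}}
\newcommand{\Hn}{\mathbf{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Smooth monomial points]{A short proof of the classification of smooth monomial points of the Hilbert scheme of points of affine three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I$ be a monomial ideal of finite colength in $r$ variables. Huibregtse proved that $I$ defines a smooth point of the Hilbert scheme if the monomials outside $I$ form a compound box, and that the converse holds when $r=3$. We give a short, self-contained proof. It rests on two properties of the amount by which the dimension of the tangent space exceeds its expected value: this number cannot increase when slices of the set of monomials are deleted, and it does not change when the set is replaced by its complement in a box. The only singular ideal that has to be examined is $(x_1,x_2,x_3)^2$.
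\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}

Fix an algebraically closed field $\gf$, with no restriction on the characteristic. Put $S=\gf[x_1,\dots,x_r]$, and write $\Hn^n$ for the Hilbert scheme of $n$ points of $\mathbb{A}^r_{\gf}$. We identify a monomial $\x^u$ with its exponent $u\in\N^r$, where $0\in\N$. A \textbf{basis set} is a finite set $\beta$ of monomials that contains every divisor of each of its members. The monomials outside $\beta$ span an ideal $I_\beta$, which defines a point $t_\beta\in\Hn^{|\beta|}$. We call $\beta$ \textbf{smooth} if this point is nonsingular.

The main theorem of Huibregtse's paper \cite[Theorem 10.3.1]{Huib} says that, for a nonempty basis set in three variables,
\[
   \beta\text{ is smooth}\ \Leftrightarrow\ \beta\text{ is a compound box}.
\]
A compound box is built by repeatedly pushing a basis set away from a coordinate hyperplane and filling the gap with a sufficiently wide box (Subsection \ref{SS:add}). We reprove this theorem by studying the \textbf{extra dimension}
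\[
   \eps(\beta)=\dim_{\gf}T(\beta)-r|\beta|,\qquad\text{where }T(\beta)=\Hom_S(I_\beta,S/I_\beta),
\]
which vanishes exactly when $\beta$ is smooth. (The name is taken from \cite{Hu}.) We use two operations, both available for every $r$.

\begin{description}
\item[Deletion of slices] Removing slices of $\beta$ and closing the gaps cannot increase $\eps$, because the removed slices can be carried off to another point in a flat family (Section \ref{S:del}).
\item[Complementation] Removing $\beta$ from a box that contains it, and turning the remainder upside down, gives a basis set $\beta^*$ with the same value of $\eps$. The reason is that a single graph computes both $T(\beta)$ and $T(\beta^*)$ (Section \ref{S:comp}).
\end{description}

Adding a box amounts to complementing twice, so compound boxes are smooth for every $r$. For the converse, let $r=3$ and look at the eight corners of the smallest box containing $\beta$. Either $\beta$ contains a whole face of this box, which we strip off, or the corners lying in $\beta$ form the singular pattern $\{1,x_1,x_2,x_3\}$. This proves the theorem (Section \ref{S:main}).

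Section \ref{S:more} is not needed for this proof. It uses the same tools to recover the results of \cite{Huib} on independent cotangent vectors, thickenings, and unions of two boxes.

\begin{rem}
The proof in \cite{Huib} constructs $rn$ independent cotangent vectors, follows them through truncations and box additions, and finds a further cotangent vector in the singular case. Ramkumar and Sammartano \cite{RS} derived a smoothness criterion for $r=3$ from a duality of Ext modules. Jelisiejew, Ramkumar and Sammartano \cite{JRS} rediscovered the classification in terms of ``singularizing triples'' of socle monomials, within a general theory of linkage and broken Gorenstein algebras. They also proved, for monomial ideals, Hu's conjecture \cite{Hu} that $\eps\geq6$ at a singular point. The argument below uses no Ext duality and no theorem on linkage, and it requires no search for special tangent vectors at a general singular ideal. It yields the bound $\eps\geq 6$ with no additional work.
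\end{rem}

\begin{rem}
Both operations have a history. The family in Section \ref{S:del} is a partial form of Hartshorne's distraction \cite{Hart}; collisions of monomial schemes along an axis appear in \cite[Section 7.2]{Nak}, \cite{Ev2} and \cite{Led}. Complementation is linkage \cite{PS} by powers of the variables, as used in \cite{Ev1} and \cite{HU}, and box addition is the kind of double link used by Huneke and Ulrich \cite{HU}. That smoothness can be transported along a link is well known \cite{Buch,Klep,JRS}, so in Proposition \ref{prop:comp} we claim only the counting proof. Lemma \ref{lem:graph} is a symmetric form of Haiman's translation of arrows \cite{Hai}, which was extended to $r$ variables in \cite{Huib} and recast in terms of connected components in \cite[Proposition 1.5]{RS}. The final induction, by stripping off a box, is Huibregtse's. Our contributions are the symmetric count and the reduction of the singular case to the corners of the bounding box.
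\end{rem}

\subsection{Table of contents}

\begin{enumerate}
\item[1.] Introduction.
\item[2.] Deletion of slices from basis sets.
\item[3.] Complementation of basis sets.
\item[4.] Smooth basis sets in three variables.
\item[5.] Further consequences.
\end{enumerate}

\section{Deletion of slices from basis sets}\label{S:del}

This section splits a monomial scheme into two smaller ones by a one-parameter deformation, and compares the tangent spaces.

\subsection{The Hilbert scheme $\Hn^n$}\label{SS:hilb}

We assume only the following standard facts; see \cite{Groth} and \cite[Chapter 18]{MS}.
\begin{itemize}
\item $\Hn^n$ is a scheme of finite type over $\gf$ that represents flat families of subschemes of length $n$. As on any scheme of finite type, the dimension of the tangent space is upper semicontinuous on $\gf$-points.
\item The tangent space at an ideal $I$ is $\Hom_S(I,S/I)$. This module is the direct sum of its localizations, so its dimension is additive for disjoint unions of subschemes.
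\item The reduced subschemes form an irreducible open subset of dimension $rn$. Its closure is therefore an irreducible component, whose points are called \textbf{smoothable}.
\end{itemize}
We allow the empty basis set, for which $\eps=0$. The unit vectors of $\N^r$ are $e_1,\dots,e_r$.

\subsection{Slices and minors}\label{SS:slices}

The $x_j$-\textbf{slice} of $\beta$ at level $s$ is $\{u\in\beta\mid u_j=s\}$. The number of nonempty $x_j$-slices is the $x_j$-\textbf{width} of $\beta$. Given $j$ and a subset $A\subseteq\N$, we form $\beta_A$ by keeping the $x_j$-slices whose levels lie in $A$ and moving them, in order, to the levels $0,1,2,\dots$.

To describe this explicitly, take $j=1$ and write the points of $\N^r$ as $(s,m)$ with $m\in\N^{r-1}$. Then
\[
   \beta=\{(s,m)\mid s<h(m)\}
\]
for a finitely supported \textbf{height function} $h\colon\N^{r-1}\to\N$ that is non-increasing in each variable. The set $\beta_A$ is the basis set with height function
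\[
   h_A(m)=|\{s\in A\mid s<h(m)\}|.
\]
A \textbf{minor} of $\beta$ is a basis set obtained by finitely many such operations, in any directions.

\subsection{The splitting family}

\begin{lem}\label{lem:split}
Let $A'=\N\setminus A$. There is a flat family of subschemes of length $|\beta|$ over $\mathbb{A}^1_{\gf}$ whose fiber at $0$ is defined by $I_\beta$, and whose other fibers are disjoint unions of the scheme of $I_{\beta_A}$ and a translate of the scheme of $I_{\beta_{A'}}$. Consequently,
\[
   \eps(\beta)\ \geq\ \eps(\beta_A)+\eps(\beta_{A'}).
\]
\end{lem}

\emph{Proof:}
We may take $j=1$. Put $\y=(x_2,\dots,x_r)$ and
\[
   p_m=x_1^{h_A(m)}(x_1-t)^{h_{A'}(m)},\qquad
   J=\bigoplus_{m\in\N^{r-1}}\gf[t,x_1]\,p_m\,\y^m\ \subseteq\ S[t].
\]
If $m\leq m'$ componentwise, then $p_{m'}$ divides $p_m$; hence $J$ is an ideal. Since $p_m$ is monic in $x_1$ of degree $h(m)$, the quotient $S[t]/J$ is free over $\gf[t]$ with basis $\beta$.

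At $t=0$ the ideal becomes $I_\beta$. At $t=\tau\neq0$ the two factors of $p_m$ are coprime. Comparing coefficients of each $\y^m$, we see that the ideal becomes the intersection of $I_{\beta_A}$ with the image of $I_{\beta_{A'}}$ under $x_1\mapsto x_1-\tau$. These two ideals define disjoint schemes. Semicontinuity gives
\[
  \dim T(\beta)\geq\dim T(\beta_A)+\dim T(\beta_{A'}),
\]
and we subtract $r|\beta|=r|\beta_A|+r|\beta_{A'}|$. \qed

\begin{cor}\label{cor:minor}
Let $\beta$ be a basis set.
\begin{enumerate}
\item[(a)] $\eps(\beta)\geq0$, with equality if and only if $\beta$ is smooth.
\item[(b)] $\eps(\gamma)\leq\eps(\beta)$ for every minor $\gamma$ of $\beta$.
\end{enumerate}
\end{cor}

\emph{Proof:}
We first check the well-known fact that $t_\beta$ is smoothable. This is clear if $|\beta|\leq1$. Otherwise some width is at least $2$, and we apply the lemma in that direction with $A=\{0\}$. Both parts are smaller than $\beta$. By induction the fibers at $\tau\neq0$ are disjoint unions of smoothable schemes, so they are smoothable, and so is their limit.

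Thus $t_\beta$ lies on a component of dimension $r|\beta|$. It follows that $\eps(\beta)\geq0$ and that equality implies smoothness. Conversely, a smooth point lies on only one component, so there $\eps(\beta)=0$. This proves (a). Part (b) follows from the lemma, since $\eps(\beta_{A'})\geq0$. \qed

\begin{rem}
In particular, every minor of a smooth basis set is smooth. The case $A=\{s,s+1,\dots\}$ is the truncation theorem \cite[Theorem 8.6.1]{Huib}, now without its additional hypothesis.
\end{rem}

\subsection{Example: $\Delta=\{1,x_1,x_2,x_3\}$}\label{SS:delta}

Here $r=3$ and $I_\Delta=\mathfrak{m}^2$, where $\mathfrak{m}=(x_1,x_2,x_3)$. Every $\gf$-linear map $\mathfrak{m}^2/\mathfrak{m}^3\to\mathfrak{m}/\mathfrak{m}^2$ is $S$-linear, and so gives an element of $T(\Delta)$. Therefore
\begin{equation}\label{E:six}
   \eps(\Delta)\ \geq\ 6\cdot3-3\cdot4\ =\ 6.
\end{equation}

\section{Complementation of basis sets}\label{S:comp}

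Our goal in this section is to show that a basis set and its complement have the same extra dimension. The smoothness of compound boxes will follow.

\subsection{Definition of the complement}

For positive integers $w_1,\dots,w_r$, the \textbf{box} with these widths is
\[
   \B=\B(w_1,\dots,w_r)=\{u\in\N^r\mid u_i<w_i\text{ for all }i\}.
\]
Its largest element is $q=(w_1-1,\dots,w_r-1)$. The \textbf{complement in} $\B$ of a basis set $\beta\subseteq\B$ is
\[
   \beta^*=\{q-u\mid u\in\B\setminus\beta\}.
\]
Since $u\mapsto q-u$ is an order-reversing involution of $\B$, the set $\beta^*$ is a basis set and $\beta^{**}=\beta$. Write $E=\N^r\setminus\beta$ and $E^*=\N^r\setminus\beta^*$ for the exponent sets of the two ideals. For $v\in\Z^r$, the definition gives
\begin{equation}\label{E:head}
   q-v\in\beta\ \Leftrightarrow\ v\in E^*\cap\B.
\end{equation}

\subsection{A graph that computes both tangent spaces}

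Let $\Gamma$ be the graph with vertex set $E\times E^*$ in which an edge joins
\[
   (u+e_i,\,v)\quad\text{and}\quad(u,\,v+e_i)
\]
for all $u\in E$, $v\in E^*$ and $1\leq i\leq r$. An edge transfers one unit between the two entries and preserves their sum. So $\Gamma$ is the disjoint union of the finite graphs $\Gamma_c$, $c\in\Z^r$, formed by the vertices with sum $c$. Interchanging $\beta$ and $\beta^*$ merely interchanges the two entries.

\begin{lem}\label{lem:graph}
The part of $T(\beta)$ of degree $q-c$ has a basis indexed by the connected components $C$ of $\Gamma_c$ all of whose vertices have second entry in $\B$. The basis vector indexed by $C$ sends $\x^u$ to $\x^{q-v}$ for $(u,v)\in C$, and sends all other monomials of $I_\beta$ to $0$.
\end{lem}

\emph{Proof:}
By (\ref{E:head}), a $\gf$-linear map $\varphi\colon I_\beta\to S/I_\beta$ of degree $q-c$ amounts to a function $\lambda$ on the vertices of $\Gamma_c$ that vanishes wherever $v\notin\B$. Namely,
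\[
  \varphi(\x^u)=\lambda(u,v)\,\x^{q-v}\quad\text{if }v=c-u\in E^*\cap\B,
\]
and $\varphi(\x^u)=0$ otherwise. The map is $S$-linear if and only if $\varphi(\x^{u+e_i})=x_i\varphi(\x^u)$ for all $u\in E$ and all $i$. Put $v=c-u-e_i$. Both sides of this equation have degree $q-v$, so it is vacuous unless $v\in E^*\cap\B$. In that case it reads
\[
   \lambda(u+e_i,v)=\lambda(u,v+e_i).
\]
On the remaining edges, those with $v\in E^*\setminus\B$, both values are $0$ in any case. Thus $\varphi$ is $S$-linear exactly when $\lambda$ is constant on components. \qed

\subsection{Invariance of the extra dimension}

\begin{prop}\label{prop:comp}
For every basis set $\beta\subseteq\B$, we have $\eps(\beta)=\eps(\beta^*)$.
\end{prop}

\emph{Proof:}
Let $N_1(c)$ (resp.\ $N_2(c)$) be the number of components of $\Gamma_c$ that contain a vertex whose first (resp.\ second) entry lies outside $\B$. Both tangent spaces are $\Z^r$-graded, so Lemma \ref{lem:graph}, applied to $\beta$ and to $\beta^*$, gives
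\begin{equation}\label{E:diff}
   \dim T(\beta)-\dim T(\beta^*)=\sum_c\bigl(N_1(c)-N_2(c)\bigr).
\end{equation}
If $(u,v)$ is a vertex with $u\notin\B$, then $u\geq w_ie_i$ for some $i$. As $w_ie_i\in E$, we can transfer units from $u$ to $v$ along edges until the first entry is $w_ie_i$. Hence $N_1(c)$ counts the components that contain a vertex of the form
\begin{equation}\label{E:corner}
   (w_ie_i,\ c-w_ie_i).
\end{equation}

Suppose that $c=w_ie_i+b$ with $b\in\B$. Then $i$ is the only index with $c_i\geq w_i$. So $c$ determines $(i,b)$, and the only candidate for (\ref{E:corner}) is $(w_ie_i,b)$. Thus $N_1(c)$ is $0$ if $b\in\beta^*$ and $1$ otherwise. Symmetrically, $N_2(c)$ is $0$ if $b\in\beta$ and $1$ otherwise. Summing over $i$ and $b$, these values of $c$ contribute $r|\beta|-r|\beta^*|$ to (\ref{E:diff}).

For any other $c$, every vertex (\ref{E:corner}) has its second entry outside $\B$. Hence $N_1(c)\leq N_2(c)$, and by symmetry $N_1(c)=N_2(c)$. So (\ref{E:diff}) equals $r|\beta|-r|\beta^*|$, as required. \qed

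\subsection{Box addition and compound boxes}\label{SS:add}

We recall the definitions of \cite[Section 9]{Huib}. Given a basis set $\beta$, choose an index $j$, an integer $\ell\geq1$, and for each $k\neq j$ a positive integer $w_k$ that is at least the $x_k$-width of $\beta$. Then
\[
   \beta'=\B(w_1,\dots,w_{j-1},\ell,w_{j+1},\dots,w_r)\ \cup\ (\ell e_j+\beta)
\]
is a basis set, said to arise from $\beta$ by \textbf{adding a box}. A \textbf{compound box} is a basis set that arises from a box by finitely many box additions. Equivalently, it is a nonempty basis set that arises in this way from $\emptyset$.

\begin{cor}\label{cor:add}
If $\beta'$ arises from $\beta$ by adding a box, then $\eps(\beta')=\eps(\beta)$. In particular, compound boxes in any number of variables are smooth.
\end{cor}

\emph{Proof:}
Choose $w_j$ so that $\beta\subseteq\B=\B(w_1,\dots,w_r)$, and let $\B'$ be the box obtained by increasing $w_j$ by $\ell$. Then
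\[
   \B'\setminus\beta'=\ell e_j+(\B\setminus\beta),
\]
and the largest element of $\B'$ is $\ell e_j+q$. So the complement of $\beta'$ in $\B'$ equals the complement of $\beta$ in $\B$, and Proposition \ref{prop:comp} gives $\eps(\beta')=\eps(\beta)$. The last assertion follows from $\eps(\emptyset)=0$ and Corollary \ref{cor:minor}(a). \qed

\medskip
This corollary contains \cite[Theorem 9.3.1 and Corollary 9.4.1]{Huib}.

\section{Smooth basis sets in three variables}\label{S:main}

We now take $r=3$ and complete the classification. Recall that $\Delta=\{0,e_1,e_2,e_3\}$.

\subsection{The main lemma}

\begin{lem}\label{lem:main}
Let $\beta$ be a nonempty basis set in three variables. Then $\Delta$ is a minor of $\beta$, or $\beta$ arises by adding a box to a strictly smaller (possibly empty) minor of $\beta$.
\end{lem}

\emph{Proof:}
Let $a_i+1$ be the $x_i$-width of $\beta$, so that $a_ie_i\in\beta$.

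Suppose that $a_ie_i+a_ke_k\in\beta$ for some $i\neq k$; say $(a_1,a_2,0)\in\beta$. Then the $x_3$-slice at level $0$ is the whole box $\B(a_1+1,a_2+1,1)$. Deleting this slice gives a smaller minor, and adding the box to that minor restores $\beta$.

Otherwise $a_ie_i+a_ke_k\notin\beta$ whenever $i\neq k$. This forces every $a_i$ to be positive. For each $i$, keep only the $x_i$-slices at levels $0$ and $a_i$. The resulting minor is
\[
   \{\delta\in\{0,1\}^3\mid(\delta_1a_1,\delta_2a_2,\delta_3a_3)\in\beta\},
\]
which is $\Delta$. \qed

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For a nonempty basis set $\beta$ in three variables, the following are equivalent:
\begin{enumerate}
\item[(a)] $\beta$ is smooth.
\item[(b)] $\Delta$ is not a minor of $\beta$.
\item[(c)] $\beta$ is a compound box.
\end{enumerate}
If these conditions fail, then $\dim T(\beta)\geq3|\beta|+6$.
\end{thm}

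\emph{Proof:}
If $\Delta$ is a minor of $\beta$, then $\eps(\beta)\geq6$ by Corollary \ref{cor:minor} and (\ref{E:six}). This gives (a) $\Rightarrow$ (b) and the last assertion. Condition (b) passes to minors, so (b) $\Rightarrow$ (c) follows from Lemma \ref{lem:main} by induction on $|\beta|$. Finally, (c) $\Rightarrow$ (a) is Corollary \ref{cor:add}. \qed

\section{Further consequences}\label{S:more}

In this last section $r$ is again arbitrary. We give short proofs of three more theorems of \cite{Huib}.

\subsection{A linearly independent set of $rn$ cotangent vectors}

An \textbf{arrow} for $\beta$ consists of a tail $u\in\N^r\setminus\beta$ and a head $b\in\beta$. It defines a cotangent vector at $t_\beta$, namely the linear form that takes $\varphi\in T(\beta)$ to the coefficient of $\x^b$ in $\varphi(\x^u)$. Up to sign, this is the differential of the coordinate function $c^u_b$ of \cite{Hai,Huib}. The arrow is \textbf{minimal} if $\x^u$ is a minimal generator of $I_\beta$. It is $x_i$-\textbf{standard} if the $i$-th component of $b-u$ is negative and the others are not.

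\begin{thm}[{\cite[Theorem 4.1.3]{Huib}}]
Let $n=|\beta|$. One can choose $n$ minimal $x_i$-standard arrows for each $i$ so that the resulting $rn$ cotangent vectors are linearly independent.
\end{thm}

\emph{Proof:}
Fix a box $\B\supseteq\beta$, and regard a vertex $(u,v)$ of $\Gamma$ as having tail $u$ and head $q-v$. An edge translates tail and head by the same unit vector. By (\ref{E:head}), the arrows are the vertices whose heads lie in $\N^r$. Call a component \emph{good} if it consists of arrows. Arrows taken from distinct good components belong to the basis dual to that of Lemma \ref{lem:graph}. Every good component contains a minimal arrow, obtained by transferring units from $u$ to $v$. Since the vector from tail to head is constant on a component, it suffices by symmetry to find $n$ good components of $x_1$-standard arrows.

Let $h$ be the height function of Subsection \ref{SS:slices}, and let $(s,p)\in\beta$. Among the $m\in\N^{r-1}$ with $h(m+p)>s$, of which $0$ is one, choose $m$ so that $H=h(m)$ is least. Since $H\geq h(m+p)>s$, the arrow from $(H,m)$ to $(s,m+p)$ is $x_1$-standard, with vector $(s-H,p)$.

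We claim that every head in its component lies in $\N^r$ and has level at least $s$. The last $r-1$ coordinates of a head are non-negative, because tails lie in $\N^r$ and $p\geq0$. A path that reached a head of level below $s$ would therefore have to step down from an arrow with head $(s,m'+p)$ and tail $(H,m')$. For such an arrow $h(m'+p)>s$, so $h(m')\geq H$. Then $(H-1,m')\in\beta$ cannot be a tail, and the step is impossible.

So the component is good. It determines $p$ through its vector, and $s$ as the lowest level of a head. The $n$ elements of $\beta$ thus give $n$ distinct components. \qed

\subsection{Thickenings and unions of two boxes}

\begin{prop}\label{prop:prod}
If $\beta$ and $\gamma$ are basis sets in disjoint sets of variables, then
\[
   \eps(\beta\times\gamma)=|\gamma|\,\eps(\beta)+|\beta|\,\eps(\gamma).
\]
\end{prop}

\emph{Proof:}
Let $R_\beta$ and $R_\gamma$ be the quotients of the two polynomial rings by $I_\beta$ and $I_\gamma$, and let $I=I_{\beta\times\gamma}$. Comparing monomial bases gives an isomorphism of $R_\beta\otimes R_\gamma$-modules
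\[
   I/I^2\ \cong\ (I_\beta/I_\beta^2\otimes R_\gamma)\oplus(R_\beta\otimes I_\gamma/I_\gamma^2),
\]
with tensor products over $\gf$. Taking homomorphisms into $R_\beta\otimes R_\gamma$, we obtain $T(\beta\times\gamma)\cong(T(\beta)\otimes R_\gamma)\oplus(R_\beta\otimes T(\gamma))$. Now count dimensions. \qed

\begin{cor}[{\cite[Theorems 6.4.1 and 11.3.2]{Huib}}]
A thickening $\beta\times\{0,\dots,w-1\}$ of a smooth basis set $\beta$ is smooth. So is the union of any two boxes.
\end{cor}

\emph{Proof:}
The first statement follows from Proposition \ref{prop:prod}, since boxes are smooth. For the second, we may assume that neither box contains the other. Divide the variables into two groups so that the boxes are $P\times Q_0$ and $P_0\times Q$, for boxes $P_0\subseteq P$ and $Q_0\subseteq Q$. The complement of their union in $P\times Q$ is $P_0^*\times Q_0^*$, where the factors are the complements in $P$ and in $Q$. Propositions \ref{prop:comp} and \ref{prop:prod} show that the union has extra dimension $0$. \qed

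\end{document}
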